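\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\M}{\mathbb{M}^{3\times 3}}
\newcommand{\Ms}{\mathbb{M}^{3\times 3}_{sym}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tot}{E^{tot}_{\alpha,R}}
\newcommand{\el}{E^{el}_{\alpha,R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title[The energy of semi-coherent interfaces]{An elementary proof of the energy expansion for dislocations at semi-coherent interfaces}
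\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the energy expansion of Fanzon, Palombaro and Ponsiglione for semi-coherent interfaces: at optimal configurations the dislocation energy grows like the area of the interface and the elastic energy like its diameter, with explicit prefactors.

The proof uses neither the geometric rigidity estimate, nor Korn's inequality, nor the $\Gamma$-convergence of finite to linearized elasticity. Their place is taken by two identities for the cofactor matrix and one explicit subharmonic function.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When two crystals with different lattice spacings are joined along a plane, the misfit can be absorbed by straining one of them, or by dislocations lying on the interface. The cost of the first mechanism is proportional to the volume, that of the second to the area.

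In this paper we give a simpler proof of the main theorem of Fanzon, Palombaro and Ponsiglione \cite[Theorem 2.8]{FPP}, which quantifies this competition. In their continuum model, an elastic overlayer with equilibrium $\alpha I$, $\alpha>1$, and base of side $\theta R$ is attached to a rigid square of side $R$. The parameter $\theta\in[\alpha^{-1},1]$ is free, and dislocations cost $\sigma R^2(1-\theta^2)$. The theorem states that, as $R\to+\infty$, the minimal total energy is
\[
\tot=\sigma\Big(1-\frac1{\alpha^2}\Big)R^2-\frac{\sigma^2}{\alpha^3C^{el}}\,R+o(R),
\]
where $C^{el}$ is the value of a minimum problem of linearized elasticity. It also identifies the elastic and the plastic contributions.

The model builds on the analysis of dislocation nucleation by M\"uller and Palombaro \cite{MP}; see \cite{FPS,CS} for later models of semi-coherent interfaces. The proof in \cite{FPP} rests on the rigidity estimate of Friesecke, James and M\"uller \cite{FJM} and on the linearization theorem of Dal Maso, Negri and Percivale \cite{DNP}, which itself depends on that estimate. It ends by expanding the critical point of a cubic polynomial to third order. In the recent account by Conti \cite{Conti}, the rigidity estimate requires Lipschitz truncation, a Whitney covering and a weighted Poincar\'e inequality. Conti, Dolzmann and M\"uller \cite{CDM} obtain linearization from a uniform $W^{2,m}$ approximation theorem instead, proved by truncation, harmonic replacement and singular integrals.

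None of these tools is needed here. Let $y$ be a normalized deformation with strain of order $\e$. Testing the Piola identity with the gradient of a subharmonic function gives, in a few lines, $\nabla y-I=O(\sqrt\e)$ in $L^2_{\loc}$ (Proposition \ref{prop:barrier}). This is much weaker than the bound $O(\e)$ given by \cite{FJM}, and it leaves quadratic terms of the same size as the strain. However, if the strain is measured by $\cof\nabla y-\nabla y$, the quadratic term is exactly a cofactor (see \eqref{key}), and it disappears in the limit by weak continuity (Proposition \ref{prop:strain}). A mollification then gives the convergence of the minimal energies (Proposition \ref{prop:lin}), and the expansion follows by completing a square (Theorem \ref{thm:main}).

Several ideas are borrowed. The use of $\cof\nabla y-\nabla y$ goes back to Reshetnyak \cite{Res}, and Proposition \ref{prop:coerc} is his classical argument. For the weak continuity of minors see \cite{Ball}. A preliminary square root bound, and the restriction to a set where the Taylor expansion is accurate, both appear in \cite{FJM}. Friedrich \cite{Fri} linearizes from a suboptimal bound on rotations in a fracture model. Our test function is a barrier of the kind used in Hopf's maximum principle. What is new, to our knowledge, is Proposition \ref{prop:barrier} and its combination with \eqref{key}.

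\section{The continuous model}

\subsection{Description of the energy}
We recall the setting of \cite[Section 2]{FPP}. Fix $\alpha>1$ and $\sigma,h>0$. For $r>0$ let
\[
S_r:=(-r/2,r/2)^2\times\{0\},\qquad \Om_r^+:=(-r/2,r/2)^2\times(0,hr).
\]
The energy density $W\colon\M\to[0,+\infty)$ is continuous, and of class $C^2$ near the well $\alpha SO(3)$. It satisfies $W(\alpha I)=0$ and, for some $C_1>0$,
\[
W(QF)=W(F)\ge C_1\dist^2(F,\alpha SO(3))\qquad\text{for all }F\in\M,\ Q\in SO(3).
\]
For $R>0$ and $\theta\in[\alpha^{-1},1]$ set
\begin{gather*}
\el(\theta):=\inf\Big\{\int_{\Om^+_{\theta R}}W(\nabla v)\,dx \,:\, v\in H^1(\Om^+_{\theta R};\R^3),\ v=\frac{x}{\theta}\text{ on }S_{\theta R}\Big\},\\
E^{pl}_R(\theta):=\sigma R^2(1-\theta^2),\qquad \tot(\theta):=\el(\theta)+E^{pl}_R(\theta),
\end{gather*}
and let $\tot$ be the infimum of $\tot(\theta)$ over $[\alpha^{-1},1]$. For $k>0$ we also consider the polynomials
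\[
P^{el}_{k,R}(\theta):=kR^3\theta(\alpha\theta-1)^2,\qquad P^{tot}_{k,R}(\theta):=P^{el}_{k,R}(\theta)+E^{pl}_R(\theta).
\]

Write $\Om:=(-\frac12,\frac12)^2\times(-h,h)$ and $\Om^\pm:=\Om\cap\{\pm x_3>0\}$. The maps in $H^1(\Om^+;\R^3)$ with trace $x$ on $S_1$ are exactly the restrictions of the elements of
\[
\U:=\{u\in H^1(\Om;\R^3)\,:\,u=x\text{ in }\Om^-\}.
\]
The linearized problem is
\[
C^{el}:=\inf_{u\in\U}\int_{\Om^+}q(e(u))\,dx,\qquad q(Z):=\frac12\partial_F^2W(\alpha I)[Z,Z]\quad(Z\in\Ms),
\]
where $e(u):=\sym\nabla u$. This is the constant of \cite[Corollary 2.7]{FPP}. We shall not need that the infimum is attained.

\medskip
{\bf Notation.} Matrices carry the Frobenius norm and the scalar product $A:B$, and $d(F):=\dist(F,SO(3))$. Constants denoted by $C$ may vary from line to line, and never depend on the index of a sequence.

\subsection{Scaling of the elastic energy}
Let $\tW(F):=\alpha^{-2}W(\alpha F)$, so that $\tW\ge C_1d^2$. If $|F-I|<1$, the rotation in the polar decomposition of $F$ is the one closest to $F$. Hence
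\begin{equation}\label{polar}
F=Q(I-Z),\qquad Z\in\Ms,\qquad |Z|=d(F)\le|F-I|,\qquad |Q-I|\le2|F-I|.
\end{equation}
For $F=I-B$ we have $Z=\sym B+O(|B|^2)$. Frame indifference and Taylor's formula at the minimum point $I$ of $\tW$ therefore give
\begin{equation}\label{taylor}
\tW(I-B)=q(\sym B)+o(|B|^2)\qquad\text{as }B\to0.
\end{equation}
In particular $q(Z)\ge C_1|Z|^2$ on $\Ms$, and $q$ is convex.

Define $\kappa(0):=C^{el}$ and, for $0<\e\le1-\alpha^{-1}$,
\[
\kappa(\e):=\inf_{u\in\U}\frac1{\e^2}\int_{\Om^+}\tW(I-\e\nabla u)\,dx<+\infty .
\]
Given $\theta>\alpha^{-1}$, put $r=\theta R$, $\e=1-(\alpha\theta)^{-1}$ and $v(x)=\alpha r\,y(x/r)$, with $y=x-\e u$. Then $v=x/\theta$ on $S_r$ if and only if $u=x$ on $S_1$. Since $\alpha\theta\e=\alpha\theta-1$, a change of variables yields
\begin{equation}\label{scaling}
\el(\theta)=\kappa(\e)\,R^3\theta(\alpha\theta-1)^2,\qquad \e=1-\frac1{\alpha\theta}.
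\end{equation}
This also holds for $\theta=\alpha^{-1}$, when both sides vanish. We shall prove that $\kappa$ is continuous at $0$ and bounded away from zero.

\section{Asymptotic analysis of the model}

\subsection{An overview of the cofactor identities}
We use three elementary facts. Let $U\subset\R^3$ be an open box.
\begin{itemize}
\item[a)] If $y\in H^1(U;\R^3)$, and $\xi\in C^\infty(\overline U;\R^3)$ vanishes on $\partial U$, then
\[
\int_U\cof\nabla y:\nabla\xi\,dx=0,\qquad \int_U\nabla y:(\nabla\xi)^T\,dx=\int_U\dive y\,\dive\xi\,dx.
\]
For smooth $y$, integrate by parts, using the Piola identity $\dive\cof\nabla y=0$ in the first formula. The general case follows by density.
\item[b)] If $w_n\rightharpoonup w$ in $H^1_{\loc}(U;\R^3)$, then $\cof\nabla w_n\to\cof\nabla w$ in the sense of distributions. This follows from Rellich's theorem, since each $2\times2$ minor has the form $\partial_i(f\partial_jg)-\partial_j(f\partial_ig)$.
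\item[c)] If $e(w)=0$ in $U$, then $w$ is affine, since $\partial_j\partial_kw_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}$.
\end{itemize}

For $F,B\in\M$ set
\[
N(F):=\cof F-F,\qquad \cL(B):=2B-(\tr B)I.
\]
The linear map $\cL$ is invertible, because $\tr\cL(B)=-\tr B$. From the expansion $\cof(I-B)=I-(\tr B)I+B^T+\cof B$ and from $\cof(QF)=Q\cof F$ we obtain
\begin{equation}\label{key}
N\big(Q(I-B)\big)=Q\big(\cL(\sym B)+\cof B\big)\qquad\text{for all }Q\in SO(3),\ B\in\M.
\end{equation}
Every $F$ can be written as $Q(I-B)$ with $|B|=d(F)$, so that
\begin{equation}\label{growth}
|N(F)|+\big||F|^2-3\big|\le C\big(d(F)+d^2(F)\big)\qquad\text{for all }F\in\M.
\end{equation}

\subsection{Barrier construction}
Choose $g\in C^\infty([-h,h])$, equal to $\sinh^2(2\pi(h-t))$ for $t\ge0$ and to zero near $-h$. Set
\[
\psi(x):=\cos^2(\pi x_1)\cos^2(\pi x_2)\,g(x_3).
\]
Then $\nabla\psi=0$ on $\partial\Om$, and in particular $\int_\Om\Delta\psi\,dx=0$. The function $f(t)=\cos^2(\pi t)$ satisfies $f''\ge-4\pi^2f$, while $g''\ge16\pi^2g$ on $[0,h]$. Therefore
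\begin{equation}\label{subh}
\Delta\psi\ge8\pi^2\psi>0\qquad\text{in }\Om\cap\{x_3\ge0\}.
\end{equation}

\begin{proposition}\label{prop:barrier}
For every $y\in H^1(\Om;\R^3)$ we have
\begin{equation}\label{weakrig}
\int_\Om|\nabla y-I|^2\,\Delta\psi\,dx\le C\int_\Om\big(d(\nabla y)+d^2(\nabla y)\big)\,dx.
\end{equation}
Moreover, $C^{el}>0$.
\end{proposition}

\begin{proof}
By a) with $\xi=\nabla\psi$,
\[
\int_\Om N(\nabla y):\nabla^2\psi\,dx=-\int_\Om\nabla y:\nabla^2\psi\,dx=-\int_\Om\dive y\,\Delta\psi\,dx.
\]
Since $|\nabla y-I|^2=|\nabla y|^2-2\dive y+3$ and $\Delta\psi$ has zero mean, it follows that
\[
\int_\Om|\nabla y-I|^2\,\Delta\psi\,dx=\int_\Om\Big((|\nabla y|^2-3)\,\Delta\psi+2N(\nabla y):\nabla^2\psi\Big)\,dx.
\]
Now \eqref{growth} gives \eqref{weakrig}.

Next, let $u\in\U$ and $T:=(\Delta\psi)I-\nabla^2\psi$. By a) we have $\int_\Om e(u):T\,dx=0$. In $\Om^-$ the integrand is $\tr T=2\Delta\psi$, hence
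\[
\int_{\Om^+}e(u):T\,dx=-2\int_{\Om^-}\Delta\psi\,dx=2\int_{\Om^+}\Delta\psi\,dx>0.
\]
By the Cauchy--Schwarz inequality, $\|e(u)\|_{L^2(\Om^+)}$ is bounded below by a positive constant independent of $u$. Thus $C^{el}>0$.
\end{proof}

\subsection{Linearization of the elastic energy}
We first show that the linear and the nonlinear strain agree in the limit, in a weak sense.

\begin{proposition}\label{prop:strain}
Let $\e_n\to0^+$ and $u_n\in\U$. Set $y_n:=x-\e_nu_n$, and assume that $\int_{\Om^+}\tW(\nabla y_n)\,dx\le C\e_n^2$. Then, for $n$ large, there are fields $Z_n$, bounded in $L^2(\Om;\Ms)$ and equal to $I$ in $\Om^-$, such that
\begin{itemize}
\item[i)] $\displaystyle\int_{\Om^+}q(Z_n)\,dx\le\frac1{\e_n^2}\int_{\Om^+}\tW(\nabla y_n)\,dx+o(1)$;
\item[ii)] $e(u_n)-Z_n$ is bounded in $L^1_{\loc}(\Om)$ and tends to zero in the sense of distributions in $\Om$.
\end{itemize}
\end{proposition}

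\begin{proof}
Set $d_n:=d(\nabla y_n)$ and $w_n:=\sqrt{\e_n}\,u_n$. Since $\nabla y_n=(1-\e_n)I$ in $\Om^-$, we have $\|d_n\|_{L^2(\Om)}\le C\e_n$. Moreover $|\nabla y_n-I|^2=\e_n|\nabla w_n|^2$, and $w_n=\sqrt{\e_n}\,x$ in $\Om^-$. Hence \eqref{weakrig} gives
\[
\int_{\Om^+}|\nabla w_n|^2\,\Delta\psi\,dx\le C.
\]
By \eqref{subh} and the Poincar\'e inequality, $w_n$ is bounded in $H^1_{\loc}(\Om;\R^3)$.

Identity \eqref{key}, with $Q=I$ and $B=\e_n\nabla u_n$, reads
\begin{equation}\label{keyn}
\cL(e(u_n))=\frac{N(\nabla y_n)}{\e_n}-\cof\nabla w_n .
\end{equation}
By \eqref{growth} the right hand side is bounded in $L^1_{\loc}(\Om)$. Therefore so is $e(u_n)$, and $e(w_n)=\sqrt{\e_n}\,e(u_n)\to0$ in $L^1_{\loc}(\Om)$. By c), every weak limit point of $w_n$ is affine. It also vanishes in $\Om^-$, so it is zero. Thus $w_n\rightharpoonup0$ in $H^1_{\loc}$, and by b)
\begin{equation}\label{cofzero}
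\cof\nabla w_n\to0\qquad\text{in the sense of distributions in }\Om.
\end{equation}

We now define $Z_n$. The set $G_n:=\{x\in\Om:|\nabla y_n-I|\le\e_n^{1/4}\}$ contains $\Om^-$ for $n$ large. On $G_n$ write $\nabla y_n=Q_n(I-\e_nZ_n)$ as in \eqref{polar}, and set $Z_n:=0$ elsewhere. Then $Z_n=I$ in $\Om^-$ and $\e_n|Z_n|\le\min\{d_n,\e_n^{1/4}\}$, so $Z_n$ is bounded in $L^2(\Om)$. By frame indifference and \eqref{taylor},
\[
\e_n^{-2}\,\tW(\nabla y_n)=q(Z_n)+o(1)|Z_n|^2\qquad\text{on }G_n,
\]
with $o(1)$ uniform in $x$. Since $\tW\ge0$, this proves i).

By \eqref{key} and \eqref{polar}, on $G_n$ we have
\[
\Big|\frac{N(\nabla y_n)}{\e_n}-\cL(Z_n)\Big|=\big|(Q_n-I)\cL(Z_n)+\e_nQ_n\cof Z_n\big|\le C\e_n^{1/4}|Z_n|.
\]
If $K\subset\Om$ is compact, then $|K\setminus G_n|\le\sqrt{\e_n}\int_K|\nabla w_n|^2\,dx\to0$ by Chebyshev's inequality. Hence, by \eqref{growth} and the Cauchy--Schwarz inequality,
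\[
\int_{K\setminus G_n}\frac{|N(\nabla y_n)|}{\e_n}\,dx\le C|K\setminus G_n|^{1/2}+C\e_n\to0.
\]
Altogether $\e_n^{-1}N(\nabla y_n)-\cL(Z_n)\to0$ in $L^1_{\loc}(\Om)$. Since $\cL$ is invertible, ii) follows from \eqref{keyn} and \eqref{cofzero}.
\end{proof}

\begin{proposition}\label{prop:lin}
We have $\kappa(\e)\to C^{el}$ as $\e\to0^+$.
\end{proposition}

\begin{proof}
The same mollification gives both inequalities. Fix $\rho\in C_c^\infty(\Om^-)$, nonnegative and with integral one. For $\lambda\in(0,1)$ and $f\in L^1_{\loc}(\Om)$ set
\[
M_\lambda f(x):=\int_{\Om^-}f\big(\lambda x+(1-\lambda)z\big)\,\rho(z)\,dz,\qquad x\in\overline{\Om^+}.
\]
This is a convolution with a smooth kernel, followed by a dilation. It only involves the values of $f$ on the compact set $\lambda\overline{\Om^+}+(1-\lambda)\supp\rho$, which lies in $\Om$ by convexity. For $x\in S_1$ it only involves the values in $\Om^-$. Hence, for $u\in\U$, the map $u^\lambda:=x+\lambda^{-1}M_\lambda(u-x)$ satisfies
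\[
u^\lambda\in C^\infty(\overline{\Om^+};\R^3),\qquad u^\lambda=x\ \text{ on }S_1,\qquad e(u^\lambda)=M_\lambda e(u).
\]
For $z\in\Om^-$, the set $\lambda\Om^++(1-\lambda)z$ lies in $\Om\cap\{x_3>-(1-\lambda)h\}$. So, if $Z\in L^2(\Om;\Ms)$ equals $I$ in $\Om^-$, Jensen's inequality and a change of variables give
\begin{equation}\label{jensen}
\int_{\Om^+}q(M_\lambda Z)\,dx\le\frac1{\lambda^3}\Big(\int_{\Om^+}q(Z)\,dx+(1-\lambda)h\,q(I)\Big).
\end{equation}

Let $u\in\U$. Since $\nabla u^\lambda$ is bounded, \eqref{taylor} yields
\[
\limsup_{\e\to0^+}\kappa(\e)\le\int_{\Om^+}q(M_\lambda e(u))\,dx.
\]
Applying \eqref{jensen}, letting $\lambda\to1$ and taking the infimum over $u$, we find that $\limsup_{\e\to0^+}\kappa(\e)\le C^{el}$.

Conversely, let $\e_n\to0^+$, and let $u_n\in\U$ realize $\kappa(\e_n)$ up to $1/n$. By the upper bound just proved, Proposition \ref{prop:strain} applies. By ii), for fixed $\lambda$ the functions $M_\lambda(e(u_n)-Z_n)$ are uniformly bounded and tend to zero pointwise, hence in $L^2(\Om^+)$. By \eqref{jensen}, $M_\lambda Z_n$ is bounded in $L^2(\Om^+)$. Using $u_n^\lambda$ as a competitor for $C^{el}$, and then \eqref{jensen} and i), we get
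\begin{align*}
C^{el}\le\int_{\Om^+}q(M_\lambda e(u_n))\,dx&=\int_{\Om^+}q(M_\lambda Z_n)\,dx+o(1)\\
&\le\frac1{\lambda^3}\big(\kappa(\e_n)+(1-\lambda)h\,q(I)\big)+o(1).
\end{align*}
Letting $n\to\infty$ and then $\lambda\to1$ gives $C^{el}\le\liminf_n\kappa(\e_n)$.
\end{proof}

\begin{proposition}\label{prop:coerc}
The function $\kappa$ is bounded away from zero on $[0,1-\alpha^{-1}]$.
\end{proposition}

\begin{proof}
Otherwise $\kappa(\e_n)\to0$ along some sequence $\e_n\to\bar\e$. By Propositions \ref{prop:barrier} and \ref{prop:lin}, $0<\bar\e<1$. There are then maps $y_n\in H^1(\Om^+;\R^3)$ with $y_n=(1-\e_n)x$ on $S_1$ and $d(\nabla y_n)\to0$ in $L^2(\Om^+)$. Up to subsequences, $y_n\rightharpoonup y$ in $H^1$, and $y=(1-\bar\e)x$ on $S_1$.

By \eqref{growth} and b), $\cof\nabla y=\nabla y$. Therefore $y$ is harmonic by a), hence smooth, and
\[
\nabla y^T\nabla y=(\det\nabla y)\,I.
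\]
Taking determinants gives $\det\nabla y\in\{0,1\}$. By continuity $|\nabla y|^2=3\det\nabla y$ is constant, so that $2|\nabla^2y|^2=\Delta|\nabla y|^2=0$ and $y$ is affine. But then $(1-\bar\e)^2=|\partial_1y|^2=\det\nabla y\in\{0,1\}$, a contradiction.
\end{proof}

\subsection{Expansion of the minimal energy}
As in \cite{FPP}, for $k>0$ set
\[
E^{el}_k(R):=\frac{\sigma^2}{\alpha^3k}\,R,\qquad E^{pl}_k(R):=\sigma R^2\Big(1-\frac1{\alpha^2}\Big)-\frac{2\sigma^2}{\alpha^3k}\,R.
\]
The next statement contains \cite[Theorem 2.8]{FPP}.

\begin{theorem}\label{thm:main}
The following properties hold.
\begin{itemize}
\item[i)] For all $k,R>0$, the polynomial $P^{tot}_{k,R}$ has exactly one minimizer $\theta_{k,R}$ in $[\alpha^{-1},1]$. As $R\to+\infty$,
\begin{gather*}
\theta_{k,R}=\frac1\alpha+\frac{\sigma}{\alpha^2kR}+o\Big(\frac1R\Big),\\
P^{el}_{k,R}(\theta_{k,R})=E^{el}_k(R)+o(R),\qquad E^{pl}_R(\theta_{k,R})=E^{pl}_k(R)+o(R).
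\end{gather*}
\item[ii)] If $\theta_R\in[\alpha^{-1},1]$ and $\tot(\theta_R)=\tot+o(R)$, then the same three expansions hold for $\theta_R$, $\el(\theta_R)$ and $E^{pl}_R(\theta_R)$, with $k=C^{el}$. In particular,
\[
\tot=E^{el}_{C^{el}}(R)+E^{pl}_{C^{el}}(R)+o(R).
\]
\end{itemize}
\end{theorem}

\begin{proof}
We have
\[
\frac{(P^{tot}_{k,R})'(\theta)}{\theta R^2}=kR\Big(\alpha-\frac1\theta\Big)(3\alpha\theta-1)-2\sigma,
\]
and the right hand side is strictly increasing on $[\alpha^{-1},1]$. Hence the minimizer is unique for all $k$ and $R$.

We prove the expansions in i) and ii) together. By \eqref{scaling}, in both cases the elastic term has the form $m(\theta)R^3\theta(\alpha\theta-1)^2$. In case i), $m\equiv k$. In case ii), $m(\theta)=\kappa(1-(\alpha\theta)^{-1})$, and we put $k=C^{el}$. By Propositions \ref{prop:lin} and \ref{prop:coerc}, $m$ is bounded away from zero, and continuous at $\alpha^{-1}$ with value $k$. In the variable $t:=R(\theta-\alpha^{-1})\ge0$, the elastic and the plastic term are
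\begin{equation}\label{terms}
R\,a(\theta)\,t^2\qquad\text{and}\qquad\sigma R^2(1-\alpha^{-2})-R\,b(\theta)\,t,
\end{equation}
where $a(\theta):=\alpha^2\theta\,m(\theta)$ and $b(\theta):=\sigma(\theta+\alpha^{-1})$. As $\theta\to\alpha^{-1}$,
\[
a(\theta)\to\alpha k,\qquad b(\theta)\to\frac{2\sigma}\alpha=2\alpha k\,t_*,\qquad\text{where }t_*:=\frac{\sigma}{\alpha^2k}.
\]

Let $\theta_R$ minimize the sum of the terms in \eqref{terms} up to $o(R)$, and let $t_R:=R(\theta_R-\alpha^{-1})$. For $R$ large we can compare $\theta_R$ with $\alpha^{-1}+t_*/R$, which gives
\begin{equation}\label{compare}
a(\theta_R)\,t_R^2-b(\theta_R)\,t_R\le-\alpha k\,t_*^2+o(1).
\end{equation}
Since $\inf a>0$ and $b\le2\sigma$, the family $t_R$ is bounded for $R$ large. Hence $\theta_R\to\alpha^{-1}$, and \eqref{compare} becomes
\[
\alpha k\,(t_R-t_*)^2\le o(1).
\]
Thus $t_R\to t_*$, which is the first expansion. The other two follow from \eqref{terms}, because $\alpha k\,t_*^2=\sigma^2/(\alpha^3k)$. Finally, a family $\theta_R$ as in ii) exists by the definition of infimum, and adding its two energies gives the formula for $\tot$.
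\end{proof}

\section{Conclusions and perspectives}

\subsection{Main achievements}
We have proved the energy expansion of \cite{FPP} under the original assumptions; in particular, $W$ obeys no growth condition from above. Beyond integration by parts and mollification, the proof needs only basic facts on $H^1$ (traces, the Poincar\'e inequality and Rellich's theorem) and the smoothness of harmonic functions. The expansion depends only on minimal values, and for these an interior bound of order $\sqrt\e$ on the rotations is enough.

\subsection{Perspectives}
The argument does not recover the global estimate of \cite{FJM}, or the convergence of minimizers in $H^1$ proved in \cite{DNP}. The shape of the overlayer enters through the barrier $\psi$ and through the convexity used to define $M_\lambda$. It would be interesting to adapt these two constructions to other geometries, such as the coaxial nanowires suggested in \cite[Section 3.2]{FPP}.

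\end{document}
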